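\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Tiling graphs with cliques of a prescribed type:\\ A simultaneous Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices with $r$ vertex classes of size $N$, where $h$ divides $N$. We prove that if $\delta(G)\ge n-(1-\eps)N/(h+1)$, then $G$ can be tiled perfectly by cliques with exactly $h$ vertices in every class. The number of classes need not be bounded: it is enough that $N$ exceeds a suitable power of $\log n$. The constant $1/(h+1)$ is best possible for every $h$. In terms of colorings, $(1+1/h+o(1))\Delta$ colors suffice, in this range, to color a graph of maximum degree $\Delta$ so that each color appears exactly $h$ times in each class. This interpolates between the bound $2\Delta$ of the strong coloring conjecture and the bound $\Delta+1$ of the Hajnal--Szemer\'edi Theorem. For the fractional problem we find the exact threshold, $\Delta+1+(\Delta-1)/h$, with no restriction on the parameters.
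\end{abstract}

\section{Introduction}

Given graphs $H$ and $G$, an \emph{$H$-factor} of $G$ is a family of vertex-disjoint copies of $H$ that covers $V(G)$. Hajnal and Szemer\'edi~\cite{HaSz} proved that a graph $G$ on $n=tk$ vertices with $\delta(G)\ge n-k$ has a $K_t$-factor. Passing to the complement, a graph of maximum degree $\Delta$ has a proper $k$-coloring with color classes of nearly equal size whenever $k\ge\Delta+1$.

In multipartite tiling, $V(G)$ comes with a partition into $r$ vertex classes of size $N$, and the tiles have to respect it. One line of work, which starts from a conjecture of Fischer~\cite{Fi}, bounds the minimum degree between every two classes. Magyar and Martin~\cite{MM} found the threshold for $K_3$-factors and Keevash and Mycroft~\cite{KM} found it for $K_r$-factors. Hogenson, Martin and Zhao~\cite{HMZ} determined the threshold for $K_{h,h,h}$-factors to within $h$, and Martin, Mycroft and Skokan~\cite{MMS} determined it asymptotically for every $r$-chromatic graph. In all of these results, $r$ is fixed and $N$ tends to infinity.

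A second line of work bounds only the total number of vertices that a vertex misses, and asks for a condition that does not depend on $r$. It was begun by Alon~\cite{Al} and Fellows~\cite{Fe} in the language of the complement. A graph is \emph{strongly $k$-colorable} if, for every partition of its vertices into classes of size at most $k$, it has a proper $k$-coloring in which no color is repeated within a class. The strong coloring conjecture (see~\cite{ABZ}) asserts that $k=2\Delta$ suffices for graphs of maximum degree $\Delta$. Alon~\cite{Al} proved a linear bound, and Haxell improved the constant.

\begin{theorem}[\cite{Ha04,Ha08}]
Every graph of maximum degree $\Delta\ge1$ is strongly $k$-colorable if $k\ge 3\Delta-1$, and also if $k\ge(11/4+o(1))\Delta$.
\end{theorem}

Aharoni, Berger and Ziv~\cite{ABZ} proved the fractional version of the conjecture. The case of three classes was settled by Axenovich and Martin~\cite{AM} and by Johansson, Johansson and Markstr\"om~\cite{JJM}. Lo and Sanhueza-Matamala proved an asymptotic version for any bounded number of classes.

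\begin{theorem}[\cite{LS}]\label{thm:LS}
For fixed $c>0$, every graph on $n$ vertices with maximum degree $\Delta\ge cn$ is strongly $k$-colorable if $k\ge(2+o(1))\Delta$.
\end{theorem}

Fewer colors are needed if each vertex has few neighbors in any one class, see~\cite{LoSu,CT,Zh}. We make no such assumption.

The Hajnal--Szemer\'edi Theorem and the strong coloring conjecture are the two ends of one question: how many colors guarantee a proper coloring that is balanced on every vertex class at once? The first concerns a single class. The second concerns many classes, each of which sees every color once. Barman and Viswanathan~\cite{BV} recently gave sufficient conditions for colorings that are equitable with respect to a partition. We give an asymptotically sharp answer, provided that the classes have at least polylogarithmic size.

\begin{definition}
Let $k,h_1,\dots,h_r$ be positive integers and let $G$ be a graph with vertex classes $V_1,\dots,V_r$, where $|V_i|=h_ik$. Edges inside the classes are allowed. A \emph{tile} is a clique of $G$ with exactly $h_i$ vertices in $V_i$ for every $i$. A \emph{factor} is a partition of $V(G)$ into $k$ tiles. We write $\mathcal G(h,k)$ for the family of such partitioned graphs in which $h_i\ge h$ for all $i$. The number $r$ is arbitrary.
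\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every positive integer $h$ and every $\eps>0$, there is a constant $C$ with the following property. Let $G\in\mathcal G(h,k)$ have $n$ vertices, where $k\ge\max\{C,(\log n)^C\}$. If
\[
\delta(G)\ \ge\ n-(1-\eps)\frac{h}{h+1}\,k,
\]
then $G$ has a factor.
\end{theorem}

Taking complements gives the coloring form.

\begin{corollary}\label{cor:color}
For every positive integer $h$ and every $\eps>0$, there is a constant $C$ with the following property. Let $F$ be a graph on $n$ vertices with maximum degree $\Delta$, and let
\[
k\ \ge\ \max\left\{\left(1+\frac1h+\eps\right)\Delta,\ (\log n)^C,\ C\right\}.
\]
For every partition of $V(F)$ into classes whose sizes are multiples of $k$ and at least $hk$, there is a proper $k$-coloring of $F$ in which all colors appear equally often in each class.
\end{corollary}

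The case $h=1$ extends Theorem~\ref{thm:LS} from linear to polylogarithmic degrees. For large $h$, the corollary says that a number of colors close to the Hajnal--Szemer\'edi bound can balance $\exp(k^{\Omega(1)})$ classes simultaneously.

For $r$-partite graphs, we may add all edges inside the classes and then apply Theorem~\ref{thm:main}. Let $K_r(h)$ be the complete $r$-partite graph with $h$ vertices in each class.

\begin{corollary}\label{cor:partite}
Let $h,\eps,C$ be as in Theorem~\ref{thm:main}. Let $G$ be an $r$-partite graph with $N=hk$ vertices in each class, where $k\ge\max\{C,(\log rN)^C\}$. If $\delta(G)\ge(r-1)N-(1-2\eps)N/(h+1)$ and $\eps k\ge2$, then $G$ has a $K_r(h)$-factor.
\end{corollary}

The degree condition in Theorem~\ref{thm:main} is asymptotically best possible for every $h$, by the next proposition. It is proved in Section~\ref{sec:lower}.

\begin{proposition}\label{prop:lower}
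Let $h,k,\Delta,r$ be positive integers with $r\ge2\Delta$ and $k<\Delta+1+(\Delta-1)/h$. There is a graph $G$ with $r$ classes of size $hk$ and $\delta(G)\ge rhk-1-\Delta$ that contains no tile.
\end{proposition}

For the upper bound, we first show that Proposition~\ref{prop:lower} gives the exact threshold for fractional factors. The case $h=1$ is the theorem of Aharoni, Berger and Ziv.

\begin{theorem}\label{thm:frac}
Let $h,k,\Delta$ be positive integers with $k\ge\Delta+1+(\Delta-1)/h$. If $G\in\mathcal G(h,k)$ has $n$ vertices and $\delta(G)\ge n-1-\Delta$, then there is a probability distribution on the tiles of $G$ under which every vertex is covered with probability exactly $1/k$.
\end{theorem}

We conjecture that the hypotheses of Theorem~\ref{thm:frac} already give a factor. This would include the strong coloring conjecture, which we do not prove: our argument needs both the error term $\eps$ and the bound $k\ge(\log n)^C$. Also, the graph in Proposition~\ref{prop:lower} has nonedges inside its classes when $h\ge2$, so it does not show that Corollary~\ref{cor:partite} is sharp for such $h$. When $r>k$, an independent set with one vertex in each of $k+1$ classes shows that the constant $1/(h+1)$ there cannot be raised above $1/h$.

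\section{Lower bound}\label{sec:lower}

From now on we work with the complement $F$ of $G$. Thus a tile is an \emph{independent} set of $F$ with exactly $h_i$ vertices in each $V_i$, and all neighborhoods and degrees refer to $F$.

We use a construction of Szab\'o and Tardos.

\begin{lemma}[\cite{ST}]\label{lem:ST}
For every $\Delta\ge1$, there is a graph of maximum degree $\Delta$ with $2\Delta$ vertex classes of size $2\Delta-1$ in which no independent set meets every class.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take the graph of Lemma~\ref{lem:ST}, and add to each class $h-1$ new components, each a copy of $K_{\Delta+1}$. The maximum degree is still $\Delta$. An independent set has at most $h-1$ new vertices in any class. So if it had $h$ vertices in every class, its old vertices would meet every class, which is impossible.

The classes now have size $(h-1)(\Delta+1)+2\Delta-1=h(\Delta+1)+\Delta-2$, and this is at least $hk$ by the assumption on $k$. Delete vertices until each class has size $hk$, and add $r-2\Delta$ classes of isolated vertices. The complement of the resulting graph is the required $G$.
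\end{proof}

\section{Upper bound}\label{sec:upper}

Write $V=V(F)$. Let $N[v]$ be the closed neighborhood of $v$ and let $d(v,U)$ be the number of neighbors of $v$ in $U$.

\medskip
\noindent\textbf{Brief outline of the proof.} The proof has three parts. In Part~1, we prove Theorem~\ref{thm:frac}. In Part~2, we set aside a small absorbing set, following the general method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. In Part~3, we use Theorem~\ref{thm:frac} to remove random tiles until few vertices remain, and then absorb those vertices.

There may be far more classes than tiles, so we cannot afford even one absorbing tile per class. Instead, each absorbing tile serves many classes at once. This is possible because an obstruction to finding a tile is supported on a connected set of classes (Lemma~\ref{lem:tree}), so constraints on classes that are far apart hardly interact (Lemma~\ref{lem:cover}). The lemmas stated along the way are proved in Section~\ref{sec:lemmas}.

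\subsection{Part 1: The fractional factor}

The following lemma describes the obstruction. Its proof adapts Haxell's alternating tree argument~\cite{Ha95,Ha01} to classes with capacities. The point is that $X$ has at most one vertex per class, however large the capacities are.

\begin{lemma}\label{lem:tree}
Let $W_1,\dots,W_r$ be disjoint sets of vertices of $F$, and let $c_1,\dots,c_r$ be nonnegative integers. Suppose that no independent set has exactly $c_i$ vertices in $W_i$ for all $i$. Then there are a nonempty set $J\subseteq\{1,\dots,r\}$ and sets $X,Y\subseteq W(J):=\bigcup_{i\in J}W_i$ such that:
\begin{enumerate}
\item[(a)] $Y$ is independent, $|Y\cap W_i|<c_i$ for one $i\in J$, and $|Y\cap W_i|=c_i$ for all other $i\in J$;
\item[(b)] $|X|\le|J|-1$, and every vertex of $X$ has a neighbor in $Y$;
\item[(c)] every vertex of $W(J)\setminus Y$ has a neighbor in $X\cup Y$;
\item[(d)] the graph on $J$ that joins $i$ and $j$ when $F$ has an edge between $W_i$ and $W_j$ is connected.
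\end{enumerate}
\end{lemma}

We combine this with a reduction of weights, modeled on the one used for $h=1$ by Graf, Harris and Haxell~\cite{GHH}.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
A \emph{partial tile} is an independent set with at most $h_i$ vertices in each $V_i$. We claim that for every $w:V\to\mathbb Z_{\ge0}$ there is a partial tile $I$ with
\begin{equation}\label{eq:weight}
w(I)\ge w(V)/k.
\end{equation}
Assume this for the moment. By scaling and continuity, it holds for all nonnegative real weights. By the minimax theorem, there is then a random partial tile $I$ that contains each vertex with probability at least $1/k$. Since $|V_i|=h_ik$ and $|I\cap V_i|\le h_i$, each of these probabilities equals $1/k$, and $I$ is a tile with probability $1$. This gives the theorem.

We prove \eqref{eq:weight} by induction on $w(V)$, the case $w(V)=0$ being trivial. Let $\mu_i$ be the largest weight in $V_i$. For each $i$ with $\mu_i>0$, put $W_i=\{v\in V_i:w(v)=\mu_i\}$ and $c_i=h_i$. If an independent subset of $\bigcup W_i$ has $h_i$ vertices in each of these sets, then its weight is $\sum_i h_i\mu_i\ge w(V)/k$ and we are done. Otherwise, take $J,X,Y$ from Lemma~\ref{lem:tree}. By (b) and (c), $Y\neq\emptyset$. By (a) and (b), $|X|\le|J|-1\le|Y|/h$.

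Define
\[
w_0(v)=\begin{cases}
|N[v]\cap Y| & \text{if } N[v]\cap Y\ne\emptyset,\\
1 & \text{if } N[v]\cap Y=\emptyset \text{ and $v$ has a neighbor in } X,\\
0 & \text{otherwise.}
\end{cases}
\]
Each vertex of $X$ has at most $\Delta-1$ neighbors outside $Y$, so
\[
w_0(V)\le(\Delta+1)|Y|+(\Delta-1)|X|\le k|Y|.
\]
Let $w'=\max\{w-w_0,0\}$. We have $w_0=1$ on $Y$ and $w_0\ge1$ on $W(J)$. Hence, for $i\in J$, every vertex of $V_i$ has $w'$-weight at most $\mu_i-1$, with equality on $Y\cap V_i$. In particular, $w'(V)<w(V)$.

By induction, there is a partial tile $I\subseteq Y\cup\{v:w'(v)>0\}$ with $w'(I)\ge w'(V)/k$. Choose one with $|I\cap Y|$ as large as possible. Suppose that $N[y]\cap I=\emptyset$ for some $y\in Y\cap V_i$. If $|I\cap V_i|<h_i$, we can add $y$ to $I$. Otherwise $I\cap V_i$ contains a vertex outside $Y$, because $|Y\cap V_i|\le h_i$, and we can exchange that vertex for $y$. Neither operation decreases $w'(I)$, so both contradict the choice of $I$.

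Thus $I$ meets $N[y]$ for every $y\in Y$, which gives $w_0(I)\ge|Y|$. Since $w=w'+w_0$ on $I$,
\[
w(I)\ge\frac{w'(V)}k+|Y|\ge\frac{w'(V)+w_0(V)}k\ge\frac{w(V)}k. \qedhere
\]
\end{proof}

\subsection{Part 2: The absorbing set}\label{sec:absorber}

We begin the proof of Theorem~\ref{thm:main}. We may assume that $\eps<1/2$. By splitting large classes, we may also assume that $h\le h_i<2h$ for all $i$. Put
\[
\kappa=\frac h{h+1},\qquad \eta=\frac\eps7,\qquad D=2\left\lceil\frac2\eta\right\rceil,\qquad M=\left\lfloor k^{1/(30D+40)}\right\rfloor .
\]
Then $F$ has maximum degree at most $(1-7\eta)\kappa k$, and $M^{3D+4}\le k^{0.1}$. We choose $C$ so large that $M\ge(\log n)^2$ and that $M$, $k$ and $n$ are sufficiently large in terms of $h$ and $\eta$. We will use the following integers, in increasing order:
\[
\ell=\lceil k^{0.5}\rceil,\quad s=\lceil k^{0.65}\rceil,\quad g=\lceil k^{0.7}\rceil,\quad t_1=\lceil k^{0.72}\rceil,\quad t_2=\lceil k^{0.85}\rceil,\quad k'=\lceil(1-\eta)k\rceil .
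\]
These conventions remain in force for the rest of the paper.

\begin{definition}
A set $U\subseteq V$ is an \emph{$(m,j)$-reservoir} if $|U\cap V_i|\ge h_im$ for every $i$, and $d(v,U)\le(1-j\eta)\kappa m$ for every $v\in V$. It is \emph{exact} if $|U\cap V_i|=h_im$ for every $i$.
\end{definition}

Here $j$ is always an integer with $2\le j\le7$, and it measures the slack that remains. The set $V$ is an exact $(k,7)$-reservoir. Because $1-j\eta\le(1-(j-1)\eta)(1-\eta)$, we have:
\begin{itemize}
\item[$(*)$] If $U$ is an $(m,j)$-reservoir, $m'\ge(1-\eta)m$, and $U'\subseteq U$ has at least $h_im'$ vertices in each $V_i$, then $U'$ is an $(m',j-1)$-reservoir.
\end{itemize}
In particular, a set that omits at most $k^{0.9}$ vertices from each class is a $(k',6)$-reservoir.

\begin{lemma}\label{lem:sample}
Let $U$ be an $(m,j)$-reservoir and let $M\le m'\le m$. Form $S$ by choosing a uniformly random set of $h_im'$ vertices from each $U\cap V_i$, independently. Then $S$ is an exact $(m',j-1)$-reservoir with probability at least $1-n^{-5}$.
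\end{lemma}

The absorbing set is built from tiles in which some of the vertices have not yet been decided.

\begin{definition}
A \emph{flexible tile} consists of a set $T$, its \emph{core}, and a possibly empty family of nonempty sets disjoint from $T$, its \emph{sockets}. Each socket lies within one class, and no two lie in the same class. We require that $T$, together with any choice of one vertex from each socket, is a tile.
\end{definition}

\paragraph{Step 1: Choosing a pool.}
By Lemma~\ref{lem:sample}, there is an exact $(3g+s,6)$-reservoir $B$, and inside it there is an exact $(g+s,5)$-reservoir $Q$. We call $Q$ the \emph{pool}. The set $P=B\setminus Q$ has $2h_ig$ vertices in $V_i$.

\paragraph{Step 2: Finding large sockets.}
The next lemma provides sockets with many vertices. It does not let us prescribe those vertices.

\begin{lemma}\label{lem:sockets}
The set $V\setminus B$ contains $t_1$ vertex-disjoint flexible tiles with the following properties. Together they have exactly $3h_ig$ sockets in each $V_i$. Every socket has $100$ vertices. No vertex of $V$ has more than $t_1$ neighbors in the union of the sockets.
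\end{lemma}

Fix such flexible tiles, and let $\mathcal X_i$ be the set of their sockets in $V_i$.

\paragraph{Step 3: Connecting the sockets to the pool.}
The pattern of connections is given by a lemma of Montgomery.

\begin{lemma}[Montgomery~\cite{Mo}]\label{lem:template}
For every sufficiently large $a$, there is a bipartite graph of maximum degree at most $100$, with one side $Z_0$ of size $3a$ and the other side the disjoint union of sets $Z_1,Z_2$ of size $2a$, such that for every $Z'\subseteq Z_2$ of size $a$ there is a perfect matching between $Z_0$ and $Z_1\cup Z'$.
\end{lemma}

For each $i$, apply this lemma with $a=h_ig$, and delete all but $h_i(g+s)$ vertices of $Z_2$. Identify $Z_0$ with $\mathcal X_i$, $Z_1$ with $P\cap V_i$, and the rest of $Z_2$ with $Q\cap V_i$. Call the resulting auxiliary graph $H_i$. For each edge $xy$ of $H_i$ with $x\in\mathcal X_i$, choose a vertex $u_{xy}$ in the socket $x$, using different vertices for different edges. Discard the other vertices of each socket. No socket becomes empty, since none is isolated in $H_i$.

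We now make each pair $\{y,u_{xy}\}$ a socket of some further flexible tile. A \emph{request} is a set of one or two vertices from a single class. A family of requests has \emph{load at most $\lambda$} if each class contains at most $\lambda$ of them and each vertex of $V$ has a neighbor in at most $\lambda$ of them.

\begin{lemma}\label{lem:cover}
Let $U$ be an $(m,4)$-reservoir, let $\lambda\ge1$, and let $\cR$ be a family of requests in $V\setminus U$ with load at most $\lambda$. Let $t$ be an integer with $\lambda k^{0.1}\le t\le\eta m$. Then there are $t$ flexible tiles, whose cores are disjoint subsets of $U$, such that each member of $\cR$ is a socket of exactly one of them and they have no other sockets.
\end{lemma}

Let $\cR$ consist of the pairs $\{y,u_{xy}\}$, over all edges $xy$ of all the graphs $H_i$. The class $V_i$ contains at most $300h_ig$ of them. A vertex has a neighbor in at most $t_1+100(3g+s)$ of them, by Lemma~\ref{lem:sockets} and the choice of $B$. So $\cR$ has load at most $k^{0.75}$. The vertices that lie neither in $B$ nor in the flexible tiles of Step~2 form a $(k',6)$-reservoir. Apply Lemma~\ref{lem:cover} to this reservoir with $t=t_2$.

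Let $A$ be the union of $B$, all the vertices $u_{xy}$, and the cores of all $t_1+t_2$ flexible tiles.

\paragraph{Step 4: The absorbing property.}
We claim the following.
\begin{itemize}
\item[$(**)$] If $Q'\subseteq Q$ has exactly $h_is$ vertices in each $V_i$, then $A\setminus Q'$ can be partitioned into $t_1+t_2$ tiles.
\end{itemize}
Indeed, $Q\setminus Q'$ has $h_ig$ vertices in $V_i$, so $H_i$ has a perfect matching between $\mathcal X_i$ and $(B\setminus Q')\cap V_i$. If an edge $xy$ of $H_i$ is in the matching, select $u_{xy}$ from the socket $x$ and select $y$ from the socket $\{y,u_{xy}\}$. If it is not, select $u_{xy}$ from the socket $\{y,u_{xy}\}$. Exactly one vertex is selected from each socket. Every vertex of $B\setminus Q'$ and every $u_{xy}$ is selected exactly once, and no vertex of $Q'$ is selected. Adding the selected vertices to the corresponding cores proves $(**)$.

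It follows that $|A\cap V_i|=h_i(t_1+t_2+s)$ for every $i$.

\subsection{Part 3: Completing the factor}

\paragraph{Step 1: Tiling almost all vertices.}
Let $m=k-t_1-t_2-s$. By $(*)$, the set $V\setminus A$ is an exact $(m,6)$-reservoir, so the next lemma applies to it.

\begin{lemma}\label{lem:almost}
If $m\ge\ell$, then every exact $(m,6)$-reservoir can be partitioned into $m-\ell$ tiles and an exact $(\ell,5)$-reservoir.
\end{lemma}

Let $L$ be the exact $(\ell,5)$-reservoir that is left over from $V\setminus A$.

\paragraph{Step 2: Covering the leftover vertices.}
The requests $\{v\}$, for $v\in L$, have load at most $2h\ell$. We have $2h\ell k^{0.1}\le\ell+s\le\eta(g+s)$. So Lemma~\ref{lem:cover}, applied with $U=Q$ and $t=\ell+s$, gives $\ell+s$ disjoint tiles in $L\cup Q$ that cover $L$. Let $Q'$ be the set of vertices of $Q$ that they use.

\paragraph{Step 3: Tiling the rest of the absorbing set.}
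For every $i$, we have $|Q'\cap V_i|=h_i(\ell+s)-h_i\ell=h_is$. By $(**)$, the set $A\setminus Q'$ can be partitioned into tiles. Together with the tiles of Steps~1 and~2, these form a factor. This proves Theorem~\ref{thm:main}. \qed

\subsection{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $q$ be the least index such that no independent set has exactly $c_i$ vertices in $W_i$ for all $i\le q$. We work inside $W_1\cup\dots\cup W_q$. Among the independent sets with exactly $c_i$ vertices in $W_i$ for all $i<q$, let $\mathcal I$ consist of those with the most vertices in $W_q$. Its members have fewer than $c_q$ vertices in $W_q$.

Given $I\in\mathcal I$ and vertices $x_1,\dots,x_p$, where $p\ge0$, put $d_j=d(x_j,I)$ and $J_0=\{q\}$. Obtain $J_j$ from $J_{j-1}$ by adding every $i$ for which $x_j$ has a neighbor in $I\cap W_i$. Call $(I;x_1,\dots,x_p)$ \emph{admissible} if:
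\begin{itemize}
\item each $x_j$ lies in $W(J_{j-1})\setminus I$;
\item each $x_j$ has no neighbor in $I\cap W(J_{j-1})$ or in $\{x_1,\dots,x_{j-1}\}$;
\item $d_j\ge1$ for all $j<p$.
\end{itemize}
If $d_j\ge1$, then $J_j$ is larger than $J_{j-1}$. So $p\le q$, and we may choose an admissible system for which $(d_1,\dots,d_p,\infty)$ is lexicographically least.

Suppose that $p\ge1$ and $d_p=0$, and let $x_p\in W_i$. Then $i\ne q$, since otherwise we could add $x_p$ to $I$. Let $j$ be least with $i\in J_j$. Then $1\le j<p$, and $x_j$ has a neighbor $y\in I\cap W_i$. The set $I'=(I\setminus\{y\})\cup\{x_p\}$ belongs to $\mathcal I$ and agrees with $I$ on $W(J_{j-1})$. The vertex $x_p$ is not adjacent to any of $x_1,\dots,x_j$, and it differs from them because they have neighbors in $I$. By the choice of $j$, the vertex $y$ is not adjacent to any of $x_1,\dots,x_{j-1}$. Hence $(I';x_1,\dots,x_j)$ is admissible, with the smaller sequence $(d_1,\dots,d_{j-1},d_j-1,\infty)$. This is a contradiction.

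So $d_j\ge1$ for all $j\le p$. Put $J=J_p$, $X=\{x_1,\dots,x_p\}$ and $Y=I\cap W(J)$. Properties (a), (b) and (d) follow from the construction. A vertex violating (c) could be appended as $x_{p+1}$, and this would again give a smaller sequence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Each vertex of $U$ is chosen with probability at most $m'/m$. So, for $v\in V$, the degree $d(v,S)$ is a sum of independent hypergeometric variables and has mean at most $(1-j\eta)\kappa m'$. The Chernoff bound applies to such sums~\cite{Ho}. It shows that $d(v,S)>(1-(j-1)\eta)\kappa m'$ with probability at most
\[
\exp(-\eta^2\kappa m'/3)\le\exp(-\eta^2M/6)\le n^{-6}.
\]
A union bound over $v$ finishes the proof.
\end{proof}

We will twice use Theorem~\ref{thm:frac} in the following form. Let $S$ be an exact $(m,j)$-reservoir with $m\ge M$ and $j\ge2$. Then $\Delta=\lfloor(1-j\eta)\kappa m\rfloor$ satisfies $(1+1/h)\Delta+1\le m$. So there is a random tile in $S$ that contains each vertex of $S$ with probability $1/m$. We call it a \emph{fair tile} of $S$.

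\begin{proof}[Proof of Lemma~\ref{lem:sockets}]
Put $\beta=1/(2h+2)$ and $\pi=\beta/20000$. We proceed in $t_1$ rounds, each of which uses at most $h_i+100$ vertices of $V_i$. So, at the start of any round, the unused part of $V\setminus B$ contains an exact $(k',6)$-reservoir $W$.

Choose a fair tile $T$ of $W$. Call $v\in W$ \emph{free} if $N[v]\cap T=\emptyset$. Call a class \emph{open} if at least a $\beta$-fraction of its vertices in $W$ are free. Given $T$, each open class independently, with probability $\pi$, proposes a uniformly random set of $100$ of its free vertices. A proposed set is \emph{accepted} if no edge joins it to another proposed set. The round uses $T$ and the accepted sets.

The next estimates hold conditionally on the earlier rounds. A vertex of $W$ fails to be free with probability at most $((1-6\eta)\kappa k'+1)/k'\le\kappa=1-2\beta$. So the expected fraction of free vertices in any class is at least $2\beta$, and the class is open with probability at least $\beta$. Given $T$, each vertex is proposed with probability at most $100\pi/(\beta k')=1/(200k')$. Every vertex has at most $k'$ neighbors in $W$, so it has at most $1/200$ proposed neighbors in expectation. As the classes act independently, a proposed set is accepted with probability at least $1-100/200=1/2$.

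Thus, in each round, a given class has an accepted set with probability at least $\beta\pi/2$. By the Chernoff bound, with probability at least $1-n^{-2}$ it has at least $\beta\pi t_1/4\ge3h_ig$ accepted sets in all.

Next, fix $v\in V$, and let $\Xi$ be the total number of neighbors of $v$ that are proposed over all rounds. The contribution $\xi$ of one class in one round lies in $[0,100]$, so $e^{\xi/100}\le1+\xi/50$. Given $T$, the contributions in a round are independent and their means sum to at most $1/200$. Hence $\mathbb E\,e^{\Xi/100}\le e^{t_1/10^4}$, and Markov's inequality gives $\Pr(\Xi>t_1)\le n^{-2}$.

Fix an outcome that is good for every class and every vertex. Keep exactly $3h_ig$ accepted sets in $V_i$, and declare them to be sockets. For each socket, delete one vertex in the same class from the tile $T$ of its round. What remains of $T$ is the core. The vertices of the sockets are free and there are no edges between sockets of the same round, so we obtain flexible tiles.
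\end{proof}

In the next proof, we pass to a sample so small that each class is adjacent to few others. Many requests are then far apart, and a single tile can serve all of them.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We construct the flexible tiles one at a time. By $(*)$, the part of $U$ outside the earlier cores is an $(m-t,3)$-reservoir, and $m-t\ge M$. By Lemma~\ref{lem:sample}, it contains an exact $(M,2)$-reservoir $S$.

Let $\Gamma$ be the graph on $\{1,\dots,r\}$ that joins $i\ne j$ when $F$ has an edge between $S\cap V_i$ and $S\cap V_j$. Every vertex of $V$ has at most $M$ neighbors in $S$, so $\Gamma$ has maximum degree at most $2hM^2$. The \emph{footprint} of a request consists of the index of its own class and all indices $i$ such that the request has a neighbor in $S\cap V_i$. Two requests \emph{clash} if an edge of $F$ joins them, or if their footprints are at distance at most $D$ in $\Gamma$. In particular, two requests in the same class clash.

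A footprint has at most $1+2M$ elements. At most $(1+2hM^2)^D\le M^{3D}$ indices lie within distance $D$ of a given index. Each index lies in at most $(1+2hM)\lambda$ footprints. So a request clashes with at most
\[
(1+2M)\,M^{3D}\,(1+2hM)\lambda+2\lambda\ \le\ \lambda M^{3D+3}-1
\]
others. Among the requests not yet served, we can therefore choose a family $\cR'$, no two of which clash, that contains at least a $1/(\lambda M^{3D+3})$-fraction of them. If all requests have been served, we take $\cR'=\emptyset$.

We claim that there is a flexible tile whose core lies in $S$ and whose sockets are the members of $\cR'$. Let $W_i$ be the set of vertices of $S\cap V_i$ with no neighbor in any member of $\cR'$. Let $c_i=h_i-1$ if $V_i$ contains a member of $\cR'$, and $c_i=h_i$ otherwise. An independent subset of $\bigcup W_i$ with $c_i$ vertices in each $W_i$ is a suitable core. Suppose there is none, and take $J,X,Y$ from Lemma~\ref{lem:tree}. By (d), the graph $\Gamma[J]$ is connected.

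Let $a$ be the number of members of $\cR'$ whose footprint meets $J$. If $a\ge2$, choose an index in $J$ from each of these footprints. The chosen indices are at distance more than $D$ from one another. So the balls of radius $D/2$ around them in $\Gamma[J]$ are disjoint, and each has more than $D/2$ elements. This gives $a\le2|J|/D\le\eta|J|/2$. In all cases, therefore,
\[
2a\le2+\eta|J|.
\]

Put $\sigma=\sum_{i\in J}h_i$, so that $|J|\le\sigma/h$. Let $Z$ be the union of $X$, $Y$ and these $a$ requests. By (a) and (b),
\[
|Z|\le(|J|-1)+(\sigma-1)+2+\eta|J|\le(1+\eta)(\sigma+|J|)\le(1+\eta)\sigma/\kappa .
\]
The set $S$ has $\sigma M$ vertices in the classes indexed by $J$. By (c) and the definition of $W_i$, each of them lies in $Y$ or has a neighbor in $Z$. Since $S$ is an $(M,2)$-reservoir,
\[
\sigma M\le|Y|+(1-2\eta)\kappa M|Z|\le\sigma+(1-\eta)\sigma M.
\]
This is impossible, because $\eta M>1$. The claim follows.

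After $t$ flexible tiles have been constructed in this way, the number of requests not yet served is at most
\[
|\cR|\exp\left(-\frac{t}{\lambda M^{3D+3}}\right)\le n^2e^{-M}<1. \qedhere
\]
\end{proof}

Finally, we remove fair tiles one at a time. Drawing each of them from a small sample limits the effect of one tile on any degree.

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Let $U_m$ be the given reservoir. For $p=m,m-1,\dots,\ell+1$, we do the following. If $U_p$ is not a $(p,5)$-reservoir, we stop. Otherwise, we choose $S$ uniformly from the exact $(M,4)$-reservoirs contained in $U_p$, choose a fair tile $T$ of $S$, and put $U_{p-1}=U_p\setminus T$. Each $U_p$ has exactly $h_ip$ vertices in $V_i$.

By Lemma~\ref{lem:sample}, $S$ is distributed as a uniform sample conditioned on an event of probability at least $1-n^{-5}$. So each vertex of $U_p$ lies in $S$ with probability at least $M/p-n^{-5}$, and in $T$ with probability at least $1/p-n^{-5}$.

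Fix $v\in V$. Let $Z_p=d(v,U_p)/p$, and keep this value constant after the process stops. In a step that is carried out,
\[
Z_{p-1}-Z_p=\frac{Z_p-d(v,T)}{p-1}.
\]
The conditional expectation of $d(v,T)$ is at least $Z_p-n^{-4}$. Also, $0\le Z_p\le1$ and $0\le d(v,T)\le d(v,S)\le M$. Hence, as $p$ decreases, $Z_p-(m-p)n^{-4}$ is a supermartingale, and its increment at step $p$ is at most $2M/(p-1)$ in absolute value. The squares of these bounds sum to at most $8M^2/\ell$. Since $\eta\kappa-mn^{-4}\ge\eta/4$, the Azuma--Hoeffding inequality gives
\[
\Pr(Z_\ell-Z_m>\eta\kappa)\le\exp\left(-\frac{\eta^2\ell}{256M^2}\right)\le n^{-2}.
\]
We have $Z_m\le(1-6\eta)\kappa$. So, with positive probability, $Z_\ell\le(1-5\eta)\kappa$ for every $v\in V$. In that event the process never stops early, and $U_\ell$ is an exact $(\ell,5)$-reservoir.
\end{proof}

\end{document}
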